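\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\pf}[1]{\bigskip\noindent\textbf{Proof of #1.}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{Time-consistent Star-shaped Risk Measures}
\author{Claude}
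\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic risk measure is shown to be time-consistent and star-shaped if and only if it is the minimum of a family of time-consistent convex risk measures that is stable under pasting. The filtration and the set of dates are arbitrary, and no continuity or domination is assumed. The one-period case is the representation theorem of Castagnoli, Cattelan, Maccheroni, Tebaldi, and Wang. We determine exactly when the convex risk measures can be represented by probability measures. This is always possible with finitely many dates, and always possible under the Fatou property, but it can fail for every infinite set of dates. Finally, on a Brownian filtration, every relevant time-consistent risk measure with the Fatou property, convex or not, is the minimal supersolution of a backward stochastic differential equation, and it is star-shaped exactly when its driver is.
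\end{abstract}

\section{Introduction}

Capital requirements are revised as information arrives. In the tradition of Artzner et al.~\cite{ADEH}, a \emph{dynamic risk measure} assigns to a future loss $X$ the reserve $\rho_t(X)$ to be held at each date $t$. It is \emph{time-consistent} if reserving today against $X$ costs the same as reserving against the capital that $X$ will require tomorrow. This is the property that permits dynamic programming.

For a single period, Castagnoli et al.~\cite{CCMTW} proposed to replace convexity with \emph{star shapedness},
\begin{equation}\label{eq:star}
\rho(\lambda X)\le\lambda\rho(X)\qquad\forall\lambda\in(0,1).
\end{equation}
Their main theorem (Theorem 2 in the arXiv version) says that the star-shaped risk measures are exactly the minima of normalized convex risk measures. Jia, Xia, and Zhao \cite{JXZ} obtained the counterpart without normalization. The concluding section of \cite{CCMTW} points to the dynamic theory as a direction for research.

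Two dynamic versions are known. Tian and Wang \cite{TW} prove the conditional version of the theorem, which applies date by date. This construction does not give time-consistent convex risk measures, even when $\rho$ is a conditional expectation (Section \ref{sec:fail}). Time-consistent ones are available when the filtration is Brownian and $\rho$ is \emph{assumed} to come from a backward stochastic differential equation (BSDE), for then one can decompose the driver. See \cite{TW} and, above all, Laeven, Rosazza Gianin, and Zullino \cite{LRZ}, who treat Lipschitz drivers and minimal supersolutions and do not require translation invariance.

The present paper proves the time-consistent theorem from the axioms alone. After two examples (Section \ref{sec:ex}) and the definitions (Section \ref{sec:def}), Section \ref{sec:rep} gives the main result, Theorem \ref{thm:main}: \emph{on any filtration and any set of dates, a time-consistent star-shaped risk measure is a minimum of time-consistent convex risk measures, and for each position a single one of them attains the minimum at all dates.}

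Section \ref{sec:rob} asks whether the convex risk measures can be written in terms of probability measures, as they can in one period \cite[Proposition 5]{CCMTW}. Theorem \ref{thm:rob} gives a necessary and sufficient condition and an explicit minimax formula. Together with Proposition \ref{pro:counter}, it shows that the answer is always affirmative if and only if the set of dates is finite. For infinite sets of dates, the Fatou property is enough.

Section \ref{sec:cont} shows that, on a Brownian filtration, the existence of a driver need not be assumed either (Theorems \ref{thm:semi} and \ref{thm:bsde}). Whether all sufficiently regular time-consistent nonlinear expectations come from BSDEs is a question of Peng \cite{Peng}. The affirmative answers known to us require a domination or absolute continuity condition \cite{CHMP,HMPY,Peng,Zheng} or convexity \cite{DPR,DHB}; see Ferrari et al.~\cite{FLRZ} for recent results and an overview. For translation-invariant risk measures on bounded losses, we need only the Fatou property and relevance, and we obtain a lower semicontinuous driver. Section \ref{sec:con} concludes, and the Appendix contains the proofs. As in \cite{CCMTW}, positive values are losses.

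\section{Two motivating examples}\label{sec:ex}

\subsection{Switching between clearing houses}

A dealer has access to finitely many clearing houses at dates $0,1,\dots,T$. House $i$ computes margins with a time-consistent convex risk measure $\gamma^i$. If the position can be moved at each date, the effective margin is
\[
\rho_T(X)=X,\qquad \rho_t(X)=\min_i\gamma^i_t(\rho_{t+1}(X)).
\]
This dynamic version of the clearing example in \cite{CCMTW} is time-consistent and star-shaped, but in general not convex. Each switching policy defines a time-consistent convex risk measure, and $\rho$ is the minimum over policies. We will see that all time-consistent star-shaped risk measures are minima of this kind, even when there is no next date from which to start a recursion.

\subsection{Buying and holding is not time-consistent}\label{sec:fail}

Fix a position $Y$ and regard $M_t=\rho_t(Y)$ as the price of an asset. Applied conditionally, the construction of \cite{CCMTW} gives
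\begin{equation}\label{eq:beta}
\beta_{s,t}(X)=\inf\{m\mid X\le m+H(M_t-M_s)\text{ for some }H\text{ with values in }[0,1]\},
\end{equation}
where $m$ and $H$ are bounded and known at time $s$. This is the cost of covering $X$ by buying at most one unit of the asset and holding it until $t$.

Let $\xi_1,\xi_2$ be independent fair signs revealed at dates $1,2$, let $\rho$ be the conditional expectation, and let $Y=\xi_1+\xi_2$. Then $\beta_{1,2}(\xi_2)=0$, while $\beta_{0,2}(\xi_2)=1$ because of the state $(\xi_1,\xi_2)=(-1,1)$. So $(\beta_{t,2})_t$ is not time-consistent. The remedy is to allow rebalancing.

\section{Dynamic star-shaped risk measures: basic definitions}\label{sec:def}

The set of dates $\T\subseteq[0,\infty]$ contains $0$ and has a largest element $T>0$. Information is described by a filtration $(\F_t)_{t\in\T}$ on $\Omega$ with $\F_0$ trivial. The space $\X_t$ of losses known at time $t$ is specified in either of two ways.
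\begin{itemize}
\item \emph{Probabilistic setting.} A probability $P$ is given, and $\X_t=L^\infty(\F_t)$ with the almost sure order.
\item \emph{Model-free setting.} The order is pointwise. For $t<T$, $\F_t$ consists of all unions of cells of a partition of $\Omega$, and $\X_t$ of all bounded $\F_t$-measurable functions. The space $\X_T$ is any linear space of bounded functions that contains the constants and is closed under multiplication by elements of $\X_t$, $t<T$.
\end{itemize}
We write $\X=\X_T$. In both settings, for $t<T$, every nonempty subset of $\X_t$ with a lower bound has an infimum in $\X_t$. The model-free setting with $\T=\{0,T\}$ is the setting of \cite{CCMTW}.

\begin{definition}
A \emph{dynamic risk measure} is a family $\rho=(\rho_t)_{t\in\T}$ of maps $\rho_t:\X\to\X_t$ that satisfy
\begin{itemize}
\item[1.] \emph{Monotonicity:} $X\ge X'$ implies $\rho_t(X)\ge\rho_t(X')$;
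\item[2.] \emph{Translation invariance:} $\rho_t(X+m)=\rho_t(X)+m$ for all $m\in\X_t$;
\item[3.] \emph{Normalization:} $\rho_t(0)=0$.
\end{itemize}
It may also satisfy
\begin{itemize}
\item[4.] \emph{Time consistency:} $\rho_s\circ\rho_t=\rho_s$ for all $s\le t$.
\end{itemize}
It is \emph{star-shaped} if each $\rho_t$ satisfies \eqref{eq:star}, and \emph{convex} or \emph{positively homogeneous} if each $\rho_t$ is so. It is \emph{coherent} if it is convex and positively homogeneous.
\end{definition}

We say that $\gamma$ \emph{dominates} $\rho$ if $\gamma_t(X)\ge\rho_t(X)$ for all $t$ and $X$. It \emph{supports $\rho$ at} $Y\in\X$ if, in addition, $\gamma_t(Y)=\rho_t(Y)$ for all $t$. The \emph{pasting} of $\gamma$ and $\gamma'$ at $r\in\T$ is the dynamic risk measure
\[
(\gamma\otimes_r\gamma')_t=\gamma_t\circ\gamma'_r\quad(t\le r),\qquad(\gamma\otimes_r\gamma')_t=\gamma'_t\quad(t\ge r).
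\]
It inherits time consistency, convexity, and coherence from $\gamma$ and $\gamma'$.

In the probabilistic setting, $\rho$ has the \emph{Fatou property} if $\rho_t(X)\le\liminf_n\rho_t(X_n)$ whenever $(X_n)$ is uniformly bounded and converges to $X$ a.s. By monotonicity, this is the same as continuity along bounded increasing sequences. We call $\rho$ \emph{relevant} if $X\ge0$ and $\rho_0(X)\le0$ imply $X=0$. We call it \emph{strictly monotone} if $X\ge X'$ and $\rho_0(X)=\rho_0(X')$ imply $X=X'$.

\section{Representation of time-consistent star-shaped risk measures}\label{sec:rep}

The main theorem holds in both settings. A minimum over a collection means a lower bound that is attained by a member of the collection.

\begin{theorem}\label{thm:main}
For a dynamic risk measure $\rho$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho$ is time-consistent and star-shaped (resp.~positively homogeneous);
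\item[(ii)] $\rho$ is time-consistent and is supported at each $Y\in\X$ by a time-consistent convex (resp.~coherent) dynamic risk measure;
\item[(iii)] there is a collection $\Gamma$ of time-consistent convex (resp.~coherent) dynamic risk measures, stable under pasting, such that
\begin{equation}\label{eq:main}
\rho_t(X)=\min_{\gamma\in\Gamma}\gamma_t(X)\qquad t\in\T,\ X\in\X.
\end{equation}
\end{enumerate}
Moreover, $\Gamma$ can be taken to consist of all time-consistent convex (resp.~coherent) dynamic risk measures that dominate $\rho$, and the supporting risk measure in (ii) can be taken to be a minimal element of this collection.
\end{theorem}

With $\T=\{0,T\}$, time consistency and stability under pasting are automatic, and we recover the minimum representation of \cite{CCMTW}.

For finite $\T$, one can simply compose the one-period maps \eqref{eq:beta}. For infinite $\T$, the natural candidate is the infimum of such compositions over all finite grids, in the spirit of Nisio \cite{Nisio}. However, an infimum need not commute with composition in the absence of continuity. We therefore consider all convex families above $\rho$ for which inserting a date does not increase the risk, and take a minimal one. Inserting a date yields another such family, so a minimal family is time-consistent. The argument is modeled on the proof of the Hahn--Banach theorem through minimal sublinear functionals.

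The same argument applies without translation invariance, and to unbounded losses, provided that a sublinear bound on increments is available.

\begin{proposition}\label{pro:gen}
Let $1\le p\le\infty$, and let $\rho_{s,t},\sigma_{s,t}:L^p(\F_t)\to L^p(\F_s)$, $s<t$, be monotone maps with $\rho_{s,t}\circ\rho_{t,u}=\rho_{s,u}$ and $\sigma_{s,t}\circ\sigma_{t,u}=\sigma_{s,u}$. Assume that each $\sigma_{s,t}$ is sublinear, that $\rho_{s,t}(0)=0$, and that
\[
\rho_{s,t}(HX+X')\le H\rho_{s,t}(X)+\sigma_{s,t}(X')
\]
for all $X,X'\in L^p(\F_t)$ and all $\F_s$-measurable $H$ with values in $[0,1]$. Then for each $Y\in L^p(\F_T)$ there are monotone convex maps $\gamma_{s,t}\ge\rho_{s,t}$ with $\gamma_{s,t}(0)=0$, $\gamma_{s,t}\circ\gamma_{t,u}=\gamma_{s,u}$, and $\gamma_{s,T}(Y)=\rho_{s,T}(Y)$.
\end{proposition}

This covers cash-subadditive star-shaped risk measures on $L^\infty$, with $\sigma_{s,t}(X)$ the conditional essential supremum of $X^+$. It also covers star-shaped BSDEs with $\mu$-Lipschitz drivers vanishing at the origin, with $\sigma$ given by the driver $\mu(|y|+|z|)$.

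\section{Robust representation}\label{sec:rob}

From now on we work in the probabilistic setting. Let $\rho$ be time-consistent and star-shaped (resp.~positively homogeneous), and put $\Lambda=[0,1]$ (resp.~$\Lambda=[0,\infty)$). For $Y\in\X$ and $M_t=\rho_t(Y)$, let $\G^Y_{s,t}$ be the set of trading gains
\[
\sum_{i<n}H_i(M_{t_{i+1}}-M_{t_i}),\qquad s=t_0<\dots<t_n=t\text{ in }\T,\quad H_i\in\X_{t_i}\text{ with values in }\Lambda,
\]
with $\G^Y_{t,t}=\{0\}$. Let $\mathcal Q_t$ be the set of probabilities $Q\ll P$ that agree with $P$ on $\F_t$. Define
\[
\alpha^Y_t(Q)=\esssup_{G\in\G^Y_{t,T}}\E_Q[G\mid\F_t],\qquad
\gamma^Y_t(X)=\esssup_{Q\in\mathcal Q_t}\big\{\E_Q[X\mid\F_t]-\alpha^Y_t(Q)\big\}.
\]
For $\Lambda=[0,1]$, optimizing over the $H_i$ gives
\[
\alpha^Y_t(Q)=\esssup_{t=t_0<\dots<t_n=T}\E_Q\Big[\sum_{i<n}\big(\E_Q[M_{t_{i+1}}-M_{t_i}\mid\F_{t_i}]\big)^+\,\Big|\,\F_t\Big].
\]
Thus a scenario is penalized by the expected upward drift that it gives to the reserve for $Y$. For $\Lambda=[0,\infty)$, the penalty is $0$ where this quantity vanishes and $\infty$ elsewhere. Penalties of this type come from hedging under constraints; see F\"ollmer and Kramkov \cite{FK} and \cite[Chapter 9]{FS}.

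\begin{theorem}\label{thm:rob}
Let $\rho$ be time-consistent and star-shaped (resp.~positively homogeneous). For $Y\in\X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho$ is supported at $Y$ by a time-consistent convex (resp.~coherent) dynamic risk measure with the Fatou property;
\item[(ii)] for each $t$, $\rho_t\le0$ on the weak$^*$ closure of $\G^Y_{t,T}-L^\infty_+$;
\item[(iii)] $\gamma^Y$ is a time-consistent convex (resp.~coherent) dynamic risk measure with the Fatou property, and it supports $\rho$ at $Y$.
\end{enumerate}
Moreover, these conditions hold for every $Y$ if $\rho$ has the Fatou property, or if $\T$ is finite and $\Lambda=[0,1]$. In either case,
\begin{equation}\label{eq:minimax}
\rho_t(X)=\min_{Y\in\X}\ \esssup_{Q\in\mathcal Q_t}\big\{\E_Q[X\mid\F_t]-\alpha^Y_t(Q)\big\}\qquad t\in\T,\ X\in\X.
\end{equation}
\end{theorem}

One might hope that, as in one period, no continuity of $\rho$ is ever needed. This is false as soon as there are infinitely many dates, even if we ask only for an infimum and only at time $0$.

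\begin{proposition}\label{pro:counter}
For every infinite $\T$ there are a countable filtered probability space, a time-consistent coherent $\rho$, and a loss $0\le Y\le1$ such that $\rho_0(Y)=0$, while $\gamma_0(Y)=1$ for every time-consistent $\gamma$ that has the Fatou property and dominates $\rho$.
\end{proposition}

\section{Semimartingales and drivers}\label{sec:cont}

Now let $\T=[0,T]$ with $T<\infty$, and let the filtration satisfy the usual conditions. The first result needs neither convexity nor star shapedness. It is an analogue, for non-convex acceptance sets, of the theorem that prices without free lunches are semimartingales \cite{DS94,BSV}. For path regularity in the convex case, see Bion-Nadal \cite{BN}.

\begin{theorem}\label{thm:semi}
If $\rho$ is time-consistent and relevant and has the Fatou property, then $(\rho_t(Y))_{t\in[0,T]}$ has a c\`adl\`ag modification that is a semimartingale, for every $Y\in\X$.
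\end{theorem}

\begin{remark}
Relevance cannot be dropped. Let $P$ have full support on $\{1,2,\dots,\infty\}$, and let $0<t_1<t_2<\dots$ tend to $T/2$. For $t<T/2$, let $\F_t$ be generated by the points $k$ with $t_k\le t$, and put $\rho_t=\E_Q[\,\cdot\mid\F_t]$, where $Q(\{k\})=2^{-k}$ and $Q(\{\infty\})=0$. For $t\ge T/2$, let $\F_t$ contain all sets. This $\rho$ is linear and time-consistent and has the Fatou property. For $Y(k)=(-1)^k$, $Y(\infty)=0$, we have $\rho_{t_n}(Y)(\infty)=(-1)^{n+1}/3$, which does not converge.
\end{remark}

Suppose next that $(\F_t)$ is the augmented filtration of a $d$-dimensional Brownian motion $W$. A \emph{driver} is a map $g:[0,T]\times\Omega\times\R^d\to(-\infty,\infty]$ that is measurable for the product of the predictable and Borel $\sigma$-fields, is lower semicontinuous in $z\in\R^d$, and vanishes at $z=0$. A \emph{supersolution} for $X\in\X$ is a bounded c\`adl\`ag adapted process $V$ such that
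\begin{equation}\label{eq:bsde}
V_t=X+\int_t^Tg(s,Z_s)\dd s+K_T-K_t-\int_t^TZ_s\dd W_s\qquad t\in[0,T].
\end{equation}
Here $Z$ is predictable with $\int_0^T(|Z_s|^2+|g(s,Z_s)|)\dd s<\infty$ a.s., and $K$ is c\`adl\`ag, adapted, and increasing with $K_0=0$. It is a \emph{solution} if $K=0$. We say that $g$ \emph{induces} $\rho$ if $(\rho_t(X))_t$ is the smallest supersolution for every $X$. For minimal supersolutions with a given lower semicontinuous driver, see Heyne, Kupper, and Mainberger \cite{HKM}.

\begin{theorem}\label{thm:bsde}
On a Brownian filtration, every time-consistent and relevant $\rho$ with the Fatou property is induced by a driver $g_\rho$. Moreover, these drivers can be chosen so that:
\begin{enumerate}
\item[1.] $\rho$ is star-shaped (resp.~positively homogeneous, convex) if and only if $g_\rho(t,\omega,\cdot)$ is so for a.e.\ $(t,\omega)$;
\item[2.] if $\gamma$ satisfies the same assumptions and dominates $\rho$, then $g_\gamma(t,\omega,\cdot)\ge g_\rho(t,\omega,\cdot)$ for a.e.\ $(t,\omega)$;
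\item[3.] if $\rho$ is strictly monotone, then $(\rho_t(X))_t$ is a solution for every $X\in\X$.
\end{enumerate}
\end{theorem}

The process $K$ is needed in general, as shown by the conditional essential supremum, whose driver is $\infty$ off the origin. Our construction describes a set of processes that is stable under pasting as the set of selections of a random closed set. This idea is due to Hiai and Umegaki \cite{HU}. Delbaen \cite{Del} and Delbaen, Peng, and Rosazza Gianin \cite{DPR} used stability under pasting on the dual side, for convex risk measures. We apply it directly to acceptable gains, where convexity plays no role.

Combining Theorems \ref{thm:rob} and \ref{thm:bsde} gives an envelope of the type studied in \cite{TW,LRZ}, now without assuming that there is a BSDE.

\begin{corollary}\label{cor}
For $\rho$ as in Theorem \ref{thm:bsde}, the following are equivalent:
\begin{enumerate}
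\item[(i)] $\rho$ is star-shaped;
\item[(ii)] $\rho$ is supported at each $Y\in\X$ by a time-consistent convex dynamic risk measure induced by a convex driver that dominates $g_\rho$.
\end{enumerate}
\end{corollary}

\section{Concluding remarks}\label{sec:con}

The minimum representation of star-shaped risk measures carries over to the dynamic theory as follows:
\begin{itemize}
\item time consistency passes to the convex risk measures with no further assumption;
\item they can be represented by probability measures under the Fatou property, and unconditionally only when there are finitely many dates;
\item on a Brownian filtration, the Fatou property and relevance already imply the existence of a driver.
\end{itemize}
Theorem \ref{thm:bsde} concerns bounded losses and translation-invariant risk measures, so it does not contain the results of \cite{Peng,LRZ} on drivers that depend on the level of the solution. Its driver is only lower semicontinuous and may be infinite. We do not claim that the driver is unique, or that \eqref{eq:bsde} has only one solution.

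\appendix
\section*{Appendix: Proofs}

We begin with standard facts; see, e.g., \cite{CDK}.

\begin{lemma}\label{lem:basic}
Let $\rho$ be a dynamic risk measure and $t<T$.
\begin{enumerate}
\item[(a)] $\rho_t$ is $1$-Lipschitz for the supremum norm, and $\rho_t(X)=\rho_t(X')$ on $A\in\F_t$ if $X=X'$ on $A$.
\item[(b)] Star shapedness, positive homogeneity, and convexity of $\rho_t$ extend to weights in $\X_t$.
\item[(c)] If $\rho$ is time-consistent, $t_0<\dots<t_n$, $X_i\in\X_{t_{i+1}}$, and $\rho_{t_i}(X_i)\le0$ for $i<n$, then $\rho_{t_0}(\sum_{i<n}X_i)\le0$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} If $|X-X'|\le m\in\X_t$, then $|\rho_t(X)-\rho_t(X')|\le m$. Taking $m$ constant, or a multiple of $\id_{A^c}$, gives (a). By (a), claim (b) holds for weights with finitely many values, and then for their uniform limits. For (c), note that $\rho_{t_{n-1}}(\sum_{i<n}X_i)\le\sum_{i<n-1}X_i$, apply $\rho_{t_0}$, and use induction.\done

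\medskip
The next lemma uses only the existence of infima in $\X_s$ for $s<T$, so it also holds with $\X_t=L^p(\F_t)$.

\begin{lemma}\label{lem:zorn}
Let $\rho_{s,t}:\X_t\to\X_s$, $s<t$, be monotone maps with $\rho_{s,t}(0)=0$ and $\rho_{s,t}\circ\rho_{t,u}=\rho_{s,u}$. Let $\mathfrak F$ be the set of families of monotone convex maps $\gamma_{s,t}:\X_t\to\X_s$ with $\gamma_{s,t}\ge\rho_{s,t}$, $\gamma_{s,t}(0)=0$, and
\begin{equation}\label{eq:super}
\gamma_{s,t}\circ\gamma_{t,u}\le\gamma_{s,u}\qquad s<t<u.
\end{equation}
Every element of $\mathfrak F$ dominates a minimal element, and minimal elements satisfy \eqref{eq:super} with equality. The same holds if the maps in $\mathfrak F$ are also required to be translation invariant, or translation invariant and positively homogeneous.
\end{lemma}

\noindent\textbf{Proof.} A nonempty chain in $\mathfrak F$ is bounded below by $\rho$, so it has an infimum $\bar\gamma$, taken for each $s,t,X$. This is monotone, vanishes at $0$, and inherits translation invariance and positive homogeneity. For $\gamma,\gamma'$ in the chain, using the smaller of the two gives
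\[
\bar\gamma_{s,t}(\lambda X+(1-\lambda)X')\le\lambda\gamma_{s,t}(X)+(1-\lambda)\gamma'_{s,t}(X'),
\]
so $\bar\gamma$ is convex. Also $\bar\gamma_{s,t}\circ\bar\gamma_{t,u}\le\gamma_{s,t}\circ\gamma_{t,u}\le\gamma_{s,u}$ for each $\gamma$ in the chain. Hence $\bar\gamma\in\mathfrak F$, and Zorn's lemma gives the first claim.

Let $\gamma$ be minimal and fix $r\in\T$. Put $\gamma^r_{s,u}=\gamma_{s,r}\circ\gamma_{r,u}$ if $s<r<u$, and $\gamma^r_{s,u}=\gamma_{s,u}$ otherwise. Compositions of monotone convex maps are monotone and convex, and they preserve the other listed properties. Further, $\rho_{s,u}\le\gamma^r_{s,u}\le\gamma_{s,u}$. We check \eqref{eq:super} for $\gamma^r$ and $s<t<u$. If $r\notin(s,u)$, nothing has changed. If $r=t$, the two sides agree. In the remaining cases,
\begin{align*}
\gamma^r_{s,t}\circ\gamma^r_{t,u}&=\gamma_{s,r}\circ\gamma_{r,t}\circ\gamma_{t,u}\le\gamma_{s,r}\circ\gamma_{r,u}=\gamma^r_{s,u}&&\text{if }s<r<t,\\
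\gamma^r_{s,t}\circ\gamma^r_{t,u}&=\gamma_{s,t}\circ\gamma_{t,r}\circ\gamma_{r,u}\le\gamma_{s,r}\circ\gamma_{r,u}=\gamma^r_{s,u}&&\text{if }t<r<u.
\end{align*}
Thus $\gamma^r\in\mathfrak F$, and minimality gives $\gamma^r=\gamma$. Since $r$ is arbitrary, \eqref{eq:super} holds with equality.\done

\pf{Theorem \ref{thm:main}} \underline{(i) implies (ii)}. Let $\rho_{s,t}$ be the restriction of $\rho_s$ to $\X_t$. Let $\mathfrak F$ be as in Lemma \ref{lem:zorn}, with translation invariance (resp.~translation invariance and positive homogeneity) required. Fix $Y$, put $M_t=\rho_t(Y)$, and define $\beta_{s,t}$ on $\X_t$ by \eqref{eq:beta}, with $m,H\in\X_s$ and $H$ taking values in $\Lambda=[0,1]$ (resp.~$\Lambda=[0,\infty)$).

Time consistency gives $\rho_s(M_t-M_s)=0$, so Lemma \ref{lem:basic}(b) gives
\begin{equation}\label{eq:acc}
\rho_s(H(M_t-M_s))\le0.
\end{equation}
Hence every $m$ in \eqref{eq:beta} satisfies $m\ge\rho_s(X)$. Taking $H=0$ shows that such $m$ exist. So $\beta_{s,t}$ is well defined, dominates $\rho_{s,t}$, and vanishes at $0$. It is monotone and translation invariant, and it is convex (resp.~coherent) because $\Lambda$ is convex (resp.~a convex cone).

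Let $s<t<u$ and $X\le m+H(M_u-M_s)$ with $m,H\in\X_s$. Then
\[
X\le[m+H(M_t-M_s)]+H(M_u-M_t),
\]
so $\beta_{t,u}(X)\le m+H(M_t-M_s)$, and therefore $\beta_{s,t}(\beta_{t,u}(X))\le m$. This proves \eqref{eq:super}, so $\beta\in\mathfrak F$.

Take a minimal $\gamma\le\beta$ in $\mathfrak F$. Put $\gamma_s=\gamma_{s,T}$ for $s<T$, and let $\gamma_T$ be the identity. If $s<t<T$ and $X\in\X_t$, then $\gamma_{t,T}(X)=X$, so $\gamma_s(X)=\gamma_{s,t}(X)$. Thus $\gamma_s\circ\gamma_t=\gamma_s$. Choosing $H=1$ gives
\[
M_s\le\gamma_s(Y)\le\beta_{s,T}(Y)\le M_s,
\]
so $\gamma$ supports $\rho$ at $Y$. Every time-consistent convex (resp.~coherent) dynamic risk measure dominating $\rho$ gives an element of $\mathfrak F$ by restriction. Hence $\gamma$ is minimal among them.

\underline{(ii) implies (iii)}. Let $\Gamma$ be the collection named in the last sentence of the theorem. Then (ii) gives \eqref{eq:main}. If $\gamma,\gamma'\in\Gamma$ and $t\le r$, then $\gamma_t\circ\gamma'_r\ge\rho_t\circ\rho_r=\rho_t$, so $\gamma\otimes_r\gamma'\in\Gamma$.

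\underline{(iii) implies (i)}. If $\gamma$ attains $\rho_t(X)$ and $\lambda\in(0,1)$ (resp.~$\lambda>0$), then $\rho_t(\lambda X)\le\gamma_t(\lambda X)\le\lambda\rho_t(X)$. So $\rho$ is star-shaped (resp.~positively homogeneous). Let $s\le t$. If $\gamma$ attains $\rho_s(X)$, then
\[
\rho_s(X)=\gamma_s(\gamma_t(X))\ge\rho_s(\rho_t(X)).
\]
If $\gamma'$ attains $\rho_t(X)$ and $\gamma$ attains $\rho_s(\rho_t(X))$, then $\rho_s(\rho_t(X))=(\gamma\otimes_t\gamma')_s(X)\ge\rho_s(X)$.\done

\pf{Proposition \ref{pro:gen}} Put $M_t=\rho_{t,T}(Y)$ for $t<T$, $M_T=Y$, and
\[
\beta_{s,t}(X)=\essinf_H\{HM_s+\sigma_{s,t}(X-HM_t)\},
\]
where $H$ is $\F_s$-measurable with values in $[0,1]$. By assumption, each term is at least $\rho_{s,t}(X)$. The terms are monotone in $X$ and jointly convex in $(X,H)$, so $\beta_{s,t}$ is monotone and convex. Taking $H=0$ and $H=1$ gives $\beta_{s,t}(0)=0$ and $\beta_{s,T}(Y)=M_s$. For $s<t<u$ and $H$ as above, $\beta_{t,u}(X)-HM_t\le\sigma_{t,u}(X-HM_u)$, and hence
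\[
\beta_{s,t}(\beta_{t,u}(X))\le HM_s+\sigma_{s,u}(X-HM_u).
\]
Thus $\beta$ satisfies \eqref{eq:super}, and Lemma \ref{lem:zorn} gives the result.\done

\pf{Theorem \ref{thm:rob}} We use two known results. First, by the Krein--\v Smulian theorem, a convex subset of $L^\infty$ is weak$^*$ closed if and only if it contains the a.s.\ limits of its uniformly bounded sequences \cite[Appendix A]{FS}. In particular, a convex risk measure with the Fatou property has weak$^*$ closed acceptance sets. Second, if $\varphi:\X\to\X_t$ is monotone, translation invariant, normalized, and convex for $\F_t$-measurable weights, and has the Fatou property, then
\begin{equation}\label{eq:dual}
\varphi(X)=\esssup_{Q\in\mathcal Q_t}\Big\{\E_Q[X\mid\F_t]-\esssup_{\varphi(X')\le0}\E_Q[X'\mid\F_t]\Big\};
\end{equation}
see Detlefsen and Scandolo \cite{DeSc} or \cite[Theorem 11.2]{FS}.

We omit the superscript $Y$ from $\G$. Refining grids shows that $\G_{s,t}$ is closed under convex combinations with $\F_s$-measurable weights, and that $\G_{s,u}=\G_{s,t}+\G_{t,u}$. Let $\C_{s,t}$ be the weak$^*$ closure of $\G_{s,t}-L^\infty_+(\F_t)$. It is closed under the same convex combinations and under subtraction of elements of $L^\infty_+(\F_t)$. It is a cone when $\Lambda$ is, and $\C_{s,t}\subseteq\C_{s,T}$.

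\underline{(i) implies (ii)}. Let $\gamma$ be as in (i). Since $M_t=\gamma_t(Y)$, inequality \eqref{eq:acc} holds for $\gamma$. By Lemma \ref{lem:basic}(c), $\gamma_t\le0$ on $\G_{t,T}-L^\infty_+$, and hence on its closure. Now use $\rho_t\le\gamma_t$.

\underline{(ii) implies (iii)}. For $s<t$ and $X\in\X_t$, put
\[
\gamma_{s,t}(X)=\essinf\{m\in\X_s\mid X-m\in\C_{s,t}\}.
\]
The set on the right is nonempty and closed under minima, and by (ii) it is bounded below by $\rho_s(X)$. A decreasing sequence in it converges to the infimum, which is therefore attained. It follows that $\gamma_{s,t}$ is a normalized, monotone, translation-invariant, convex (resp.~coherent) map that dominates $\rho_s$ and has acceptance set $\{\gamma_{s,t}\le0\}=\C_{s,t}$. If $X_n\uparrow X$, then $m_n=\gamma_{s,t}(X_n)$ increases to some $m\le\gamma_{s,t}(X)$, and $X-m=\lim(X_n-m_n)\in\C_{s,t}$. So $m=\gamma_{s,t}(X)$, which is the Fatou property.

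Let $s<t<u$ and $\varphi=\gamma_{s,t}\circ\gamma_{t,u}$. The acceptance set of $\varphi$ is $\C_{s,t}+\C_{t,u}$. Indeed, if $\varphi(X)\le0$, then $X=\gamma_{t,u}(X)+(X-\gamma_{t,u}(X))$ is such a sum. Conversely, if $X=X'+X''$ is such a sum, then $\gamma_{t,u}(X)\le X'$ and so $\varphi(X)\le0$. The map $\varphi$ is convex and continuous along increasing sequences, so this sum of sets is weak$^*$ closed. It contains $\G_{s,u}-L^\infty_+(\F_u)$, and by continuity of addition it lies in $\C_{s,u}$. Hence it equals $\C_{s,u}$, and translation invariance gives $\varphi=\gamma_{s,u}$.

As in the proof of Theorem \ref{thm:main}, the maps $\gamma_s=\gamma_{s,T}$ and the identity $\gamma_T$ form a time-consistent dynamic risk measure. It supports $\rho$ at $Y$ because $Y-M_s\in\G_{s,T}$. For $Q\in\mathcal Q_t$, the set $\{X'\mid\E_Q[X'\mid\F_t]\le\alpha^Y_t(Q)\}$ is weak$^*$ closed and contains $\G_{t,T}-L^\infty_+$, so it contains $\C_{t,T}$. Thus the penalty in \eqref{eq:dual} for $\gamma_t$ is $\alpha^Y_t$, and $\gamma=\gamma^Y$.

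\underline{(iii) implies (i)}. This is immediate.

Suppose that $\rho$ has the Fatou property. By \eqref{eq:acc} and Lemma \ref{lem:basic}(c), the convex set $\G_{t,T}-L^\infty_+$ lies in $\{\rho_t\le0\}$. By Zorn's lemma it is contained in a maximal convex subset $\mathcal B$ of $\{\rho_t\le0\}$. The a.s.\ limits of uniformly bounded sequences in $\mathcal B$ form a convex set that contains $\mathcal B$ and, by the Fatou property, lies in $\{\rho_t\le0\}$. This set must be $\mathcal B$. So $\mathcal B$ is weak$^*$ closed, and (ii) holds.

Suppose that $\T$ is finite and $\Lambda=[0,1]$. For consecutive dates $s<t$, the set $\G_{s,t}$ is weak$^*$ compact. So $\C_{s,t}=\G_{s,t}-L^\infty_+(\F_t)$, on which $\rho_s\le0$. The one-period maps $\gamma_{s,t}$ above are therefore well defined and convex, have the Fatou property, dominate $\rho_s$, and send $M_t$ to $M_s$. Composing them from each date up to $T$ gives (i).

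Finally, (iii) for all $Y$ gives \eqref{eq:minimax}, with the minimum attained at $Y=X$.\done

\pf{Proposition \ref{pro:counter}} The set $\T$ contains a strictly monotone sequence. In both cases below, $P$ is any probability with full support, and coherence and time consistency of $\rho$ can be read off the formulas.

\emph{Increasing case:} $0<t_1<t_2<\cdots$. Let $\Omega=\{1,2,\dots\}\times\{0,1\}$ and $n(t)=\#\{k\mid t_k\le t\}$. If $n(t)=\infty$, let $\F_t$ contain all sets. Otherwise, let $\F_t$ be generated by the pairs $\{k\}\times\{0,1\}$ with $k\le n(t)$, and put
\[
\rho_t(X)(k,i)=\begin{cases}X(k,1)&k\le n(t),\\ \limsup_jX(j,0)&k>n(t).\end{cases}
\]
For $Y(k,i)=i$, we have $\rho_0(Y)=0$ and $\rho_{s_n}(Y)\to1$ pointwise, where $s_n=t_n$.

\emph{Decreasing case:} $T=t_1>t_2>\cdots$. Let $\Omega=\{1,2,\dots\}$ and $n(t)=\inf\{k\mid t_k\le t\}$. If $n(t)<\infty$, let $\F_t$ be generated by the points $k>n(t)$, and put $\rho_t(X)(k)=X(k\vee n(t))$. Otherwise, let $\F_t$ be trivial and put $\rho_t(X)=\limsup_jX(2j+1)$. For the indicator $Y$ of the even numbers, $\rho_0(Y)=0$ and $\rho_{s_n}(Y)\to1$ pointwise, where $s_n=t_{2n}$.

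In both cases, $\gamma_0(Y)=\gamma_0(\gamma_{s_n}(Y))\ge\gamma_0(\rho_{s_n}(Y))$, and the Fatou property gives $\gamma_0(Y)\ge1$. The reverse inequality follows from $Y\le1$.\done

\pf{Theorem \ref{thm:semi}} Put $M_t=\rho_t(Y)$ and fix $b>2\|Y\|_\infty$, so that all increments of $M$ are less than $b$ in absolute value. Let $\D$ be a countable dense subset of $[0,T]$ containing $0$ and $T$. Passing to subsequences shows that the sets $\{\rho_t\le0\}$ are closed under uniformly bounded convergence in probability.

\medskip\noindent\emph{Step 1: acceptable positions cannot reach $b$ with near certainty.} For $t\in\D$, let
\[
w_t=\essinf\{P(X<b\mid\F_t)\mid\rho_t(X)\le0,\ -2b\le X\le b\}.
\]
We claim that $B=\{\inf_{t\in\D}w_t=0\}$ is null. An essential infimum is the infimum of a countable subfamily. So $B_n=\{\inf_{t\in\D}w_t<1/n\}$ is a countable union of events $\{P(X<b\mid\F_t)<1/n\}$, with $t\in\D$ and $X$ as in the definition of $w_t$. Choose finitely many of them that cover $B_n$ up to probability $1/n$, with dates $t_1\le\dots\le t_l$ and positions $X_1,\dots,X_l$. Make them disjoint in this order, obtaining $A_j\in\F_{t_j}$, and put $S_j=\sum_{i\ge j}\id_{A_i}X_i$ and $S_{l+1}=0$.

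We have $S_j=X_j$ on $A_j$ and $S_j=S_{j+1}$ off $A_j$. Backward induction, time consistency, and Lemma \ref{lem:basic}(a) give $\rho_{t_j}(S_j)\le0$. Hence $\rho_0(S_1)\le0$. Also $P(S_1\ne b\id_{B_n})\le2/n$. Letting $n\to\infty$ gives $\rho_0(b\id_B)\le0$, and relevance proves the claim.

\medskip\noindent\emph{Step 2: an exponential estimate.} Fix $\delta\in(0,1)$ and define $\eta>0$ by $e^{-\eta b}=\delta$. For $t\in\D$, let $J_t$ be the indicator of the event that $w_s\ge\delta$ for all $s\in\D$ with $s\le t$. Then $J$ is adapted and decreasing. By Step 1, $P(J_T=1)\to1$ as $\delta\downarrow0$.

A \emph{strategy from $t$} consists of a grid $t=t_0<\dots<t_n=T$ in $\D$ and $\F_{t_i}$-measurable $H_i\in\{0,1\}$ such that $H_i\le J_{t_i}\vee H_{i-1}$, where $H_{-1}=0$. Its gains are $G_j=\sum_{i<j}H_i(M_{t_{i+1}}-M_{t_i})$. We show by backward induction that
\begin{equation}\label{eq:exp}
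\E[e^{-\eta(G_n-G_i)}\mid\F_{t_i}]\ge\delta^2.
\end{equation}
The case $i=n$ is clear. On $\{J_{t_i}=0\}$ we have $H_i\ge H_{i+1}\ge\cdots$. There $G_n-G_i$ is a single increment of $M$, and the left side is at least $\delta$.

To treat $\{J_{t_i}=1\}$, let $\theta$ be the first $j>i$ with $|G_j-G_i|\ge b$, or $n$ if there is none. Then $G_\theta-G_i\ge-2b$, and $\rho_{t_i}(G_\theta-G_i)\le0$ by Lemma \ref{lem:basic}(a) and (c). Truncating at $b$, we get
\[
P(G_\theta-G_i<b\mid\F_{t_i})\ge w_{t_i}\ge\delta\qquad\text{on }\{J_{t_i}=1\}.
\]
On the event $\{G_\theta-G_i<b\}$, the variable $\E[e^{-\eta(G_n-G_i)}\mid\F_{t_\theta}]$ is at least $\delta$. Indeed, either $G_\theta-G_i\le-b$, and the induction hypothesis gives the bound $\delta^{-1}\delta^2$, or $\theta=n$, and the variable is at least $e^{-\eta b}$. This proves \eqref{eq:exp}.

\medskip\noindent\emph{Step 3: two submartingales.} For $t\in\D$, let $V_t$ be the essential infimum of $\E[e^{-\eta G_n}\mid\F_t]$ over all strategies from $t$. Then $\delta^2\le V_t\le1$. Strategies are stable under refinement of the grid and under pasting on events in $\F_t$, so $V_t$ is the limit of a decreasing sequence of such conditional expectations. For $s<t$, we may hold $0$ or $J_s$ units until $t$ and then follow any strategy from $t$. Therefore
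\[
V_s\le\E[V_t\mid\F_s],\qquad V_s\le\E[e^{-\eta J_s(M_t-M_s)}V_t\mid\F_s].
\]
Put $R_t=J_tV_te^{-\eta M_t}$. Since $\delta\le e^{-\eta M_t}\le\delta^{-1}$, the second inequality gives
\[
R_s\le\E[J_sV_te^{-\eta M_t}\mid\F_s]\le\E[R_t+\delta^{-1}(J_s-J_t)\mid\F_s].
\]
Thus $V$, $-J$, and $R-\delta^{-1}J$ are bounded submartingales indexed by $\D$. Their right limits along $\D$, with the values at $T$ kept, form c\`adl\`ag submartingales. So the right limits $V^+$ and $R^+$ are semimartingales.

On $\{J_T=1\}$ we have $R\ge\delta^3$ and $M=\eta^{-1}\log(V/R)$ on $\D$. As $\delta$ is arbitrary, $M$ a.s.\ has right limits along $\D$, and they form a c\`adl\`ag adapted process $M^+$ with $M^+_T=Y$. On $\{J_T=1\}$, this process coincides with the semimartingale $\eta^{-1}\log(V^+/(R^+\vee\delta^3))$. Hence the integrals against $M^+$ of elementary predictable processes bounded by $1$ are bounded in probability. By the Bichteler--Dellacherie theorem \cite{BSV,Pro}, $M^+$ is a semimartingale.

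\medskip\noindent\emph{Step 4: $M^+$ is a modification of $M$.} Let $t<T$, and let $t_n\in\D$ decrease strictly to $t$. The Fatou property gives
\[
M^+_t=\rho_t(M^+_t)\le\liminf_n\rho_t(M_{t_n})=M_t,\qquad
M_t-M_t^+=\rho_t(Y-M^+_t)\le\liminf_n\rho_t(Y-M_{t_n})=0.
\]
So $M^+_t=M_t$ a.s.\done

\pf{Theorem \ref{thm:bsde}} Stopping times take values in $[0,T]$. We write $N^\tau$ for a stopped process and $H\cdot N$ for a stochastic integral, and ``a.e.'' refers to $\mathrm dt\otimes P$. Call a bounded c\`adl\`ag adapted process $N$ a \emph{$\rho$-supermartingale} if $\rho_s(N_t-N_s)\le0$ for $s\le t$. Let $\cL$ be the set of c\`adl\`ag adapted processes $N$, with jumps bounded by a constant, such that $N^\tau$ is a $\rho$-supermartingale whenever it is bounded. The set $\cL$ is stable under stopping, and its elements are locally bounded.

\medskip\noindent\emph{Step 1: properties of $\cL$.}

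(L1) \emph{Every $\rho$-supermartingale belongs to $\cL$.} If $\tau$ has finitely many values, then on a suitable grid $N^\tau_t-N^\tau_s=\sum_i\id_{\{\tau>t_i\}}(N_{t_{i+1}}-N_{t_i})$, and Lemma \ref{lem:basic}(a) and (c) apply. For general $\tau$, approximate from above and use right continuity and the Fatou property.

(L2) \emph{If $N^n\in\cL$ have a common bound on their jumps and $N^n\to N$ uniformly in probability, then $N\in\cL$.} Suppose $|N^\tau|\le c$, and let $\tau_n=\tau\wedge\inf\{t\mid|N^n_t|>c+1\}$. The $\rho$-supermartingales $(N^n)^{\tau_n}$ are uniformly bounded and converge to $N^\tau$ in probability. Apply the Fatou property. In particular, for a process with bounded jumps, membership of $\cL$ can be checked after localization.

(L3) \emph{If $N,N'\in\cL$ are semimartingales and $D$ is predictable, then $\id_D\cdot N+\id_{D^c}\cdot N'\in\cL$.} We may assume that $N$ and $N'$ are bounded. If $D$ is a finite union of sets $(s,t]\times A$ with $A\in\F_s$, use Lemma \ref{lem:basic}(a), (c) and (L1). These sets form an algebra that generates the predictable $\sigma$-field on $(0,T]\times\Omega$. By dominated convergence for stochastic integrals and (L2), the sets $D$ for which the claim holds form a monotone class.

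(L4) \emph{If $N\in\cL$ and $K$ is increasing, c\`adl\`ag, and adapted with bounded jumps, then $N-K\in\cL$. An increasing element of $\cL$ is constant.} After localization, these follow from monotonicity and relevance, respectively.

\medskip\noindent\emph{Step 2: construction of the driver.} Call a predictable $\R^d\times\R$-valued process $c=(z,a)$ an \emph{integrable pair} if $\int_0^T(|z|^2+|a|)\dd t<\infty$ a.s. Let $\cS$ be the set of integrable pairs with $z\cdot W-\int_0^\cdot a\dd t\in\cL$. It contains $0$ and, by (L3), is stable under pasting on predictable sets. Convergence in $\mathrm dt\otimes P$-measure is separable and metrizable on a Brownian space. So we can choose a dense sequence $(c^n)$ in $\cS$ with $c^1=0$. Let $E(t,\omega)$ be the closure of $\{c^n(t,\omega)\mid n\ge1\}$. We claim that, for an integrable pair $c$,
\begin{equation}\label{eq:sel}
c\in\cS\iff c\in E\text{ a.e.}
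\end{equation}
An element of $\cS$ is an a.e.\ limit of terms of the sequence, which gives one direction. Conversely, let $c\in E$ a.e. Define $c^{k,l}$ to be $c^n$ where $n\le l$ is the first index with $|c^n-c|\le1/k$, and $0$ where there is no such index. Then $c^{k,l}\in\cS$, and its two components are bounded in norm by $|z|+1$ and $|a|+1$. Let $l\to\infty$ and then $k\to\infty$. Dominated convergence and (L2) give $c\in\cS$.

By (L4) and \eqref{eq:sel}, $c^n+(0,r)\in E$ a.e.\ for all $n$ and all rational $r>0$. So, off a predictable null set, $E$ is the epigraph of the lower semicontinuous function
\[
g(t,\omega,z)=\inf\{a\mid(z,a)\in E(t,\omega)\}\in[-\infty,\infty].
\]
This function is jointly measurable, because $g(t,\omega,z)\le a$ if and only if $\inf_n|c^n(t,\omega)-(z,a)|=0$. We have $g(0)\le0$. For $\varepsilon>0$, the pair $(0,-\varepsilon\id_{\{g(0)\le-\varepsilon\}})$ belongs to $\cS$ and gives an increasing element of $\cL$. By (L4), $g(0)=0$ a.e.

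\medskip\noindent\emph{Step 3: if $(z,a)\in\cS$, then $\int_0^T|g(t,z_t)|\dd t<\infty$ a.s.} Since $g(t,z_t)\le a_t$, it suffices to treat the negative part $h_t=g(t,z_t)^-\in[0,\infty]$. Let $B=\{\int_0^Th\dd t=\infty\}$ and
\[
D_j=\Big\{(t,\omega)\ \Big|\ h_t\ge j,\ \int_0^t\id_{\{h_s=\infty\}}\dd s\le1/j\Big\}.
\]
These predictable sets decrease to a null set, so $(\id_{D_j}z)\cdot W\to0$ uniformly in probability. The integral $\int_0^T\id_{D_j}h\dd t$ is infinite on $B$ for every $j$, and tends to $0$ on $B^c$. Choose $k_j$ so that $\int_0^T\id_{D_j}(h\wedge k_j)\dd t\ge2$ on $B$, except with probability $1/j$. By \eqref{eq:sel},
\[
N^j=(\id_{D_j}z)\cdot W+\int_0^\cdot\id_{D_j}(h\wedge k_j)\dd t\in\cL.
\]
Stop $N^j$ when it first reaches $\pm1$. The terminal values satisfy $\rho_0\le0$ and converge to $\id_B$ in probability. So $\rho_0(\id_B)\le0$, and $P(B)=0$.

It follows that $g(t,\omega,\cdot)>-\infty$ for a.e.\ $(t,\omega)$. Otherwise, the measurable selection theorem would give a bounded predictable $z$ with $g(t,z_t)=-\infty$ on a set of positive measure and $z=0$ elsewhere. Then $(z,0)\in\cS$, contradicting what was just proved. Setting $g=0$ on a predictable null set that contains all the exceptions, we obtain a driver $g_\rho=g$.

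\medskip\noindent\emph{Step 4: $g$ induces $\rho$.} Let $M$ be the c\`adl\`ag modification of $(\rho_t(X))_t$. By Theorem \ref{thm:semi} and (L1), it is a bounded semimartingale in $\cL$. Its canonical decomposition and martingale representation give $M=M_0+Z\cdot W-A$, with $A$ predictable and of finite variation. Let $U_t$ be $t$ plus the variation of $A$ on $[0,t]$. There are predictable processes $p\ge0$ and $q$ with $\mathrm dt=p\dd U$ and $\mathrm dA=q\dd U$ \cite[Proposition I.3.13]{JS}.

The set $\{p=0\}$ has Lebesgue-null sections. Hence $\id_{\{p=0,q<0\}}\cdot M=-\id_{\{p=0,q<0\}}\cdot A$ is increasing. It belongs to $\cL$ by (L3), so it vanishes by (L4). Thus $K'=\id_{\{p=0\}}\cdot A$ is increasing. With $a=\id_{\{p>0\}}q/p$, property (L3) also gives
\[
\id_{\{p>0\}}\cdot M=Z\cdot W-\int_0^\cdot a\dd t\in\cL.
\]
So $a_t\ge g(t,Z_t)$ a.e., and $g(t,Z_t)$ is integrable by Step 3. Therefore $M$ satisfies \eqref{eq:bsde} with $K=K'+\int_0^\cdot(a_t-g(t,Z_t))\dd t$.

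Conversely, let $V$ be any supersolution for $X$, with processes $Z$ and $K$. Then $(Z,g(\cdot,Z))\in\cS$ by \eqref{eq:sel}, and $K$ has bounded jumps. By (L4), $V\in\cL$. As $V$ is bounded, $\rho_t(X)=\rho_t(V_T)\le V_t$.

\medskip\noindent\emph{Step 5: the additional statements.}

1. If $\rho$ is star-shaped (resp.~positively homogeneous, convex), then $\cL$, and hence $\cS$, is closed under multiplication by $\lambda\in(0,1)$ (resp.~multiplication by $\lambda>0$, convex combinations). In the convex case, this uses localization. Apply \eqref{eq:sel} to the $c^n$ with rational weights and take closures. The epigraph $E$ then has the same property a.e., which is the claim for $g$.

Conversely, suppose $g$ has one of these properties. The corresponding multiple or convex combination of pairs $(Z,g(\cdot,Z))$ is an integrable pair in $E$. By \eqref{eq:sel} and Step 3, the same multiple or combination of supersolutions is a supersolution. Minimality gives the claim for $\rho$.

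2. Every $\gamma$-supermartingale is a $\rho$-supermartingale. So the dense sequence chosen for $\gamma$ lies a.e.\ in the epigraph of $g_\rho$, and so does its closure, the epigraph of $g_\gamma$.

3. Let $M$ and $K$ be as in the first part of Step 4, and let $K^\tau$ be bounded. Then $M+K^\tau$ is a supersolution for $X+K_\tau$. Hence $\rho_0(X+K_\tau)\le M_0=\rho_0(X)$, and strict monotonicity gives $K_\tau=0$. Since $K$ is locally bounded, $K=0$.\done

\pf{Corollary \ref{cor}} \underline{(i) implies (ii)}. By Theorem \ref{thm:rob}, $\gamma^Y$ is time-consistent and convex, has the Fatou property, and supports $\rho$ at $Y$. It is relevant because it dominates $\rho$. Apply Theorem \ref{thm:bsde} to $\gamma^Y$.

\underline{(ii) implies (i)}. This follows from Theorem \ref{thm:main}.\done

\end{document}
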